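\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Yb}{\overline Y}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\textit{Step #1.}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rk}{Remark}[section]

\title{\bf A short proof of the large deviation estimates for exceedance times of perpetuity sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_n=B_1+A_1B_2+\cdots+(A_1\cdots A_{n-1})B_n$ be a perpetuity sequence, and let $T_u$ be the time at which it first exceeds $u$, divided by $\log u$. Given that it is finite, $T_u$ concentrates at a constant $\rho$. Buraczewski, Collamore, Damek and Zienkiewicz found the exact asymptotics of $\P\{T_u\le\tau\}$ for $\tau$ below, at and above $\rho$. We give a short proof of their theorem. For $\tau<\rho$, the only outside input is the local limit theorem for i.i.d.\ sums. For $\tau\ge\rho$, the asymptotics follow from the Kesten--Goldie estimate and the ordinary central limit theorem. The argument needs fewer moments and localizes $T_u$ more sharply. It also gives the correct form of the small-time estimate when $\log A_1$ has a lattice law.
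\end{abstract}

\section{Introduction}

The modern theory of perpetuities begins with Kesten (1973) and Vervaat (1979), and has applications to financial time series, ruin problems and branching processes. Given i.i.d.\ pairs $(A_i,B_i)$ in $(0,\infty)\times\R$, the perpetuity sequence is
\[
Y_0=0,\qquad Y_n=B_1+A_1B_2+\cdots+(A_1\cdots A_{n-1})B_n,\quad n\ge1.
\]
The size of its maximum $M=\sup_{n\ge0}Y_n$ is described by the estimate of Kesten (1973) and Goldie (1991),
\begin{equation}\label{KG}
\P\{M>u\}\sim\mathcal C_M\,u^{-\xi}\quad\text{as }u\to\infty,\qquad\text{where }\E[A_1^\xi]=1.
\end{equation}

This estimate does not say when the level $u$ is reached. That question concerns
\[
T_u=\frac1{\log u}\inf\{n:Y_n>u\}.
\]
Logarithmic asymptotics for $\P\{T_u\le\tau\}$ are due to Nyrhinen (2001). The exact asymptotics were found by Buraczewski, Collamore, Damek and Zienkiewicz (2016), cited below as BCDZ, with the numbering of their 2014 preprint. For nonlattice $\log A_1$, and with a rounding factor restored (see Remark \ref{rk:compare}), their main theorem reads
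\begin{equation}\label{main}
\P\{T_u\le\tau\}\sim
\begin{cases}
C(\tau)\,\lambda(\alpha)^{-\Theta(u)}\,u^{-I(\tau)}/\sqrt{\log u},&\tau<\rho,\\[1mm]
\tfrac12\,\mathcal C_M\,u^{-\xi},&\tau=\rho,\\[1mm]
\mathcal C_M\,u^{-\xi},&\tau>\rho.
\end{cases}
\end{equation}
The notation is explained in Section 2. The journal version of BCDZ extends the middle case to a conditional central limit theorem. Pointwise estimates were later obtained by Buraczewski, Damek and Zienkiewicz (2018), analogues for branching processes in random environment by Buraczewski and Dyszewski (2022), and matrix versions by Mentemeier and Xiao (2023).

These works rest on uniform large deviation expansions of the type due to Petrov (1965). In BCDZ, the sequence is cut at a distance from the time horizon that grows with $u$. Petrov's expansion is applied while the last block stays in a window of values, and the window is then removed by Chebyshev bounds with exponents tuned to $u$. The case $\tau=\rho$ further requires showing that a rescaled, exponentially weighted law of the last block converges to a multiple of Lebesgue measure.

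The purpose of this paper is to prove \eqref{main} without these steps. We keep the idea of cutting the sequence in two, but cut it in different places.
\begin{itemize}
\item For $\tau<\rho$, we cut a \emph{fixed} number of steps before the horizon. This is possible because a union bound already controls the first block to the exact order (Lemma \ref{lem:sum}). The last block is then a fixed random factor, which is handled by dominated convergence.
\item For $\tau=\rho$, we cut \emph{at} the horizon and compute the complementary contribution. The part after the horizon is a product $A_1\cdots A_n$ times an independent copy of $M$, so its tail follows from \eqref{KG} and the central limit theorem. The two parts are rarely large together (Lemma \ref{lem:both}), and we conclude by subtraction.
\end{itemize}

Several ingredients are borrowed. Lemma \ref{lem:prod} combines the computation of Bahadur and Ranga Rao (1960) with the conditioning argument of Breiman (1965). Weighted union bounds like the one in Lemma \ref{lem:sum} appear in BCDZ and in Buraczewski, Damek and Zienkiewicz (2018). Lemma \ref{lem:both} is a form of the single big jump principle for heavy tails. The proof that $\mathcal C_M>0$ is that of Buraczewski and Damek (2017), and we adapt it to $C(\tau)$.

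Section 2 states the results, Sections 3 and 4 prove \eqref{main}, and Section 5 is a supplement on lattice laws. BCDZ also give bounds on $\P\{\tau\le T_u<\infty\}$ for $\tau>\rho$ in special models (their Theorems 2.3 and 2.4). Those are separate results, which we do not treat.

\section{Statement of results}

\subsection{The recursion and its tails}

Let $(A,B)$ have the law of $(A_1,B_1)$, and set $\lambda(\alpha)=\E[A^\alpha]$ and $\Lambda=\log\lambda$. We assume throughout that $\E[\log A]\in(-\infty,0)$, that $\E[\log^+|B|]<\infty$, and that $\Lambda(\xi)=0$ for some $\xi>0$. In particular, $A$ is not constant. Write $\Pi_0=1$ and
\[
\Pi_n=A_1\cdots A_n,\qquad S_n=\log\Pi_n,\qquad M_n=\max_{0\le k\le n}Y_k,\qquad \Yb_n=\sum_{k=1}^n\Pi_{k-1}|B_k|.
\]
The increasing limits $M=M_\infty$ and $\Yb=\Yb_\infty$ are finite a.s. For $u>1$ and $\tau\ge0$,
\[
\{T_u\le\tau\}=\{M_{\lfloor\tau\log u\rfloor}>u\},\qquad\{T_u<\infty\}=\{M>u\}.
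\]
We call $M$ \emph{unbounded} if $\P\{M>r\}>0$ for every $r$. This holds if $\P\{A>1,B>0\}>0$. Indeed, then $\P\{A>1,B>b\}>0$ for some $b>0$, so $\P\{Y_n>nb\}>0$ for all $n\ge1$.

For $0\le m\le\infty$, let $M_m^{(k)}$ be the copy of $M_m$ built from the pairs $(A_i,B_i)_{i>k}$. It is nonnegative and independent of the first $k$ pairs. Splitting the maximum at time $k$ gives
\begin{equation}\label{cut}
M_{k+m}=\max\bigl\{M_k,\;Y_k+\Pi_kM_m^{(k)}\bigr\}.
\end{equation}
Since $M_k\le\Yb_k$ and $|Y_k|\le\Yb_k$, it follows that
\begin{equation}\label{cut2}
\bigl|M_{k+m}-\Pi_kM_m^{(k)}\bigr|\le\Yb_k.
\end{equation}

If $\lambda(\alpha)<\infty$, let $\P_\alpha$ be the measure under which the pairs are i.i.d.\ with law $\lambda(\alpha)^{-1}x^\alpha\,\P\{A\in dx,B\in dy\}$. For every nonnegative function $V$ of the first $n$ pairs,
\begin{equation}\label{tilt}
\E[\Pi_n^\alpha V]=\lambda(\alpha)^n\,\E_\alpha[V].
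\end{equation}
Let $\mu(\alpha)=\Lambda'(\alpha)$ and $\sigma^2(\alpha)=\Lambda''(\alpha)$ denote the mean and variance of $\log A$ under $\P_\alpha$, and put $\rho=1/\mu(\xi)$. Our moment condition, for $\alpha>0$, is
\[
(\mathrm H_\alpha)\qquad \E\bigl[A^\alpha(\log A)^2\bigr]<\infty\quad\text{and}\quad\E\bigl[|B|^\alpha\bigr]<\infty.
\]
It is weaker than the condition of BCDZ that $A$ and $|B|$ have moments of some order above $\alpha$.

A law is \emph{nonarithmetic} if it is not carried by a set $h\Z$, and \emph{nonlattice} if it is not carried by a set $a+h\Z$. We will use the following classical estimates.

\begin{thmA}
Suppose that $\E[A^\xi\log^+A]<\infty$, $\E[|B|^\xi]<\infty$ and $\log A$ is nonarithmetic. Then there are finite constants $\mathcal C_M\ge0$, $\overline{\mathcal C}\ge0$ and $\mathcal C_\Pi>0$ such that, as $u\to\infty$,
\[
u^\xi\,\P\{M>u\}\to\mathcal C_M,\qquad u^\xi\,\P\{\Yb>u\}\to\overline{\mathcal C},\qquad u^\xi\,\P\Bigl\{\sup_n\Pi_n>u\Bigr\}\to\mathcal C_\Pi.
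\]
\end{thmA}

The first limit is \eqref{KG}; see Goldie (1991), Theorem 6.2. It defines $\mathcal C_M$ and is an input in BCDZ as well. The second is the first, applied to $(A,|B|)$. The third is the Cram\'er--Lundberg estimate; see Feller (1971), Section XII.5.

\subsection{Main results}

Suppose that $\tau\in(0,\rho)$ and $\mu(\alpha)=1/\tau$. By the strict convexity of $\Lambda$, we have $\alpha>\xi$ and $\lambda(\alpha)>1$. Define
\[
I(\tau)=\tau\sup_s\Bigl\{\frac s\tau-\Lambda(s)\Bigr\}=\alpha-\tau\Lambda(\alpha),\qquad\Theta(u)=\tau\log u-\lfloor\tau\log u\rfloor.
\]

\begin{thm}\label{thm:small}
Let $\tau\in(0,\rho)$, and suppose that $\mu(\alpha)=1/\tau$ for some $\alpha$ satisfying $(\mathrm H_\alpha)$.

{\rm(i)} The limit
\[
C(\tau)=\frac1{\alpha\sigma(\alpha)\sqrt{2\pi\tau}}\,\lim_{n\to\infty}\frac{\E[M_n^\alpha]}{\lambda(\alpha)^n}
\]
exists and is finite. It is positive if and only if $M$ is unbounded, and in particular if $\P\{A>1,B>0\}>0$.

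{\rm(ii)} If $L(u)\log u\to\infty$, then $\P\{T_u\le\tau-L(u)\}=o\bigl(u^{-I(\tau)}/\sqrt{\log u}\bigr)$ as $u\to\infty$.

{\rm(iii)} If $\log A$ is nonlattice, then
\begin{equation}\label{small}
\P\{T_u\le\tau\}=\bigl(C(\tau)+o(1)\bigr)\,\frac{\lambda(\alpha)^{-\Theta(u)}}{\sqrt{\log u}}\,u^{-I(\tau)}\quad\text{as }u\to\infty.
\end{equation}
\end{thm}

For the critical case, let $\Phi$ denote the standard normal distribution function.

\begin{thm}\label{thm:crit}
Assume $(\mathrm H_\xi)$, and suppose that $\log A$ is nonarithmetic. Then for every $y\in\R$,
\begin{equation}\label{clt}
\lim_{u\to\infty}u^\xi\,\P\Bigl\{T_u\le\rho+\frac{y\,\sigma(\xi)\rho^{3/2}}{\sqrt{\log u}}\Bigr\}=\mathcal C_M\,\Phi(y),
\end{equation}
and if $L(u)\sqrt{\log u}\to\infty$, then
\begin{equation}\label{loc}
\P\{T_u<\infty,\ |T_u-\rho|\ge L(u)\}=o(u^{-\xi})\quad\text{as }u\to\infty.
\end{equation}
Consequently, $u^\xi\,\P\{T_u\le\tau\}$ tends to $\mathcal C_M/2$ for $\tau=\rho$, and to $\mathcal C_M$ for $\tau>\rho$. The constant $\mathcal C_M$ is positive if and only if $M$ is unbounded, and in particular if $\P\{A>1,B>0\}>0$.
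\end{thm}

\begin{rk}\label{rk:compare}
These are Theorems 2.1 and 2.2 of BCDZ, under weaker moment conditions. The windows $L(u)=c\log\log u/\log u$ and $L(u)=b\sqrt{\log\log u/\log u}$ used there are covered for all $b,c>0$. If a constant vanishes, then $M$ is bounded and the probabilities vanish for large $u$, so the estimates may equally be written with a factor $1+o(1)$.

The 2014 statement of \eqref{small} omits the factor $\lambda(\alpha)^{-\Theta(u)}$ and does not exclude lattice laws. Both points need correction. The factor is forced by the discreteness of time, and it appears in the three later papers cited after \eqref{main}. For lattice laws \eqref{small} can fail, and the next theorem gives its replacement. Its nondegeneracy condition is a standing assumption in BCDZ, so every case allowed in their Theorem 2.1 is covered.
\end{rk}

\begin{thm}\label{thm:lattice}
In the setting of Theorem \ref{thm:small}, suppose that $\log A\in a+h\Z$ a.s., with $h$ maximal, and that $\P\{Ax+B=x\}<1$ for all $x\in\R$. Then there is a continuous $h$-periodic function $C_\tau$, with mean value $C(\tau)$, such that \eqref{small} holds with $C_\tau(\log u-a\lfloor\tau\log u\rfloor)$ in place of $C(\tau)$. This function need not be constant.
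\end{thm}

Finally, consider the dual process $M_0^*=0$, $M_n^*=(A_nM_{n-1}^*+B_n)^+$. Taking $k=1$ in \eqref{cut} gives $M_{m+1}=(A_1M_m^{(1)}+B_1)^+$. By induction, $M_n^*$ and $M_n$ have the same law. The theorems above therefore also describe $\P\{M^*_{\lfloor\tau\log u\rfloor}>u\}$, which is Theorem 2.5 of BCDZ.

\section{Proof of Theorem \ref{thm:small}}

We write $\lambda,\mu,\sigma$ for $\lambda(\alpha),\mu(\alpha),\sigma(\alpha)$. The letter $K$ denotes finite constants that depend only on $\alpha$ and the law of $(A,B)$. For $n\ge0$ and $u>0$, set
\[
\gamma_n(u)=\frac{\lambda^nu^{-\alpha}}{\alpha\sigma\sqrt{2\pi(n+1)}}.
\]
Since $n+1\le(j+1)(n-j+1)$ for $0\le j\le n$, we have
\begin{equation}\label{gamma}
\gamma_{n-j}(u)\le\sqrt{j+1}\,\lambda^{-j}\,\gamma_n(u),\qquad0\le j\le n.
\end{equation}

Under $\P_\alpha$, the walk $S_n$ has i.i.d.\ steps with mean $\mu$ and variance $\sigma^2\in(0,\infty)$. For any such walk we have the local limit theorem; see Stone (1965) and Gnedenko and Kolmogorov (1954), \S49.

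\begin{thmB}
Put $G_n(t)=\exp\{-(t-n\mu)^2/(2n\sigma^2)\}$. If the steps are nonlattice, then for each $x>0$,
\[
\sup_{t\in\R}\Bigl|\sigma\sqrt{2\pi n}\;\P_\alpha\{t<S_n\le t+x\}-x\,G_n(t)\Bigr|\to0\quad\text{as }n\to\infty.
\]
If they lie in $a+h\Z$, with $h$ maximal, then $\sigma\sqrt{2\pi n}\,\P_\alpha\{S_n=s\}-h\,G_n(s)\to0$ uniformly in $s\in na+h\Z$.
\end{thmB}

In either case, covering $(t,t+x]$ by unit intervals gives
\begin{equation}\label{conc}
\P_\alpha\{t<S_n\le t+x\}\le\frac{K(1+x)}{\sqrt{n+1}},\qquad n\ge0,\ t\in\R,\ x>0.
\end{equation}

\begin{lem}\label{lem:prod}
Let $Z\ge0$ have a fixed law with $\E[Z^\alpha]<\infty$, and be independent of $\Pi_n$.

{\rm(a)} For all $n\ge0$ and $u>0$, we have $\P\{\Pi_nZ>u\}\le K\,\E[Z^\alpha]\,\gamma_n(u)$.

{\rm(b)} If $\log A$ is nonlattice and $n\to\infty$ with $\log u-n\mu$ bounded, then $\P\{\Pi_nZ>u\}/\gamma_n(u)\to\E[Z^\alpha]$.
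\end{lem}

\begin{proof}
First let $Z=1$, and put $t=\log u$. By \eqref{tilt} and Fubini's theorem,
\begin{equation}\label{BR}
\frac{\P\{\Pi_n>u\}}{\lambda^nu^{-\alpha}}=\E_\alpha\bigl[e^{-\alpha(S_n-t)};\,S_n>t\bigr]=\int_0^\infty\alpha e^{-\alpha x}\,\P_\alpha\{t<S_n\le t+x\}\,dx.
\end{equation}
Now (a) follows from \eqref{conc}. Part (b) follows from Theorem B and dominated convergence, since $G_n(t)\to1$ and $\int_0^\infty\alpha xe^{-\alpha x}dx=1/\alpha$. For general $Z$, condition on $Z=z>0$ and use $\gamma_n(u/z)=z^\alpha\gamma_n(u)$. This gives (a), and then (b) by dominated convergence.
\end{proof}

The next lemma shows that the whole sum $\Yb_n$ obeys the same bound as the single product $\Pi_n$.

\begin{lem}\label{lem:sum}
For all $n\ge0$ and $u>0$, we have $\P\{\Yb_n>u\}\le K\gamma_n(u)$.
\end{lem}

\begin{proof}
Count the terms of $\Yb_n$ backward from the last one. Since $\sum_{j\ge1}1/(2j^2)<1$, Lemma \ref{lem:prod}(a) and \eqref{gamma} give
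\[
\P\{\Yb_n>u\}\le\sum_{j=1}^n\P\Bigl\{\Pi_{n-j}|B_{n-j+1}|>\frac u{2j^2}\Bigr\}\le K\,\E[|B|^\alpha]\,\gamma_n(u)\sum_{j\ge1}(2j^2)^\alpha\sqrt{j+1}\,\lambda^{-j}.
\]
The series converges because $\lambda>1$.
\end{proof}

\begin{lem}\label{lem:mom}
The numbers $c_m=\lambda^{-m}\E[M_m^\alpha]$ converge to a finite limit $c$, and $c>0$ if and only if $M$ is unbounded.
\end{lem}

\begin{proof}
Put $p=\max\{\alpha,1\}$ and $\|Z\|=(\E[|Z|^\alpha])^{1/p}$. This functional is subadditive, and multiplicative over independent factors. With $\kappa=\|A\|>1$ and $D=\|B\|/(\kappa-1)$, we get $\|\Yb_k\|\le D\kappa^k$. Hence \eqref{cut2} yields
\[
\bigl|\kappa^{-(k+m)}\|M_{k+m}\|-\kappa^{-m}\|M_m\|\bigr|\le D\kappa^{-m}.
\]
So $c_m^{1/p}=\kappa^{-m}\|M_m\|$ is a Cauchy sequence.

If $M$ is bounded, then $c=0$. Otherwise, choose $r>0$ with $\|r\|>D$, and then $m$ with $\P\{M_m>r\}>0$. Let $J$ be the indicator of $\{M_m^{(k)}>r\}$. By \eqref{cut2}, $r\Pi_kJ\le M_{k+m}+\Yb_kJ$. Since $J$ is independent of $(\Pi_k,\Yb_k)$,
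\[
\|M_{k+m}\|\ge\kappa^k\,(\|r\|-D)\,\P\{M_m>r\}^{1/p}\quad\text{for all }k.
\]
Thus $c>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:small}]
Part (i) is Lemma \ref{lem:mom}. Let $n=\lfloor\tau\log u\rfloor$. Then $\log u-n\mu$ is bounded, $\P\{T_u\le\tau\}=\P\{M_n>u\}$, and
\begin{equation}\label{scale}
\gamma_n(u)\sim\frac{\lambda^{-\Theta(u)}\,u^{-I(\tau)}}{\alpha\sigma\sqrt{2\pi\tau\log u}}\quad\text{as }u\to\infty.
\end{equation}

\step1 To prove (ii), write $\lfloor(\tau-L(u))\log u\rfloor=n-j$, so that $j\to\infty$. The probability in (ii) is zero if $j>n$. Otherwise, by Lemma \ref{lem:sum} and \eqref{gamma}, it is at most
\[
\P\{\Yb_{n-j}>u\}\le K\sqrt{j+1}\,\lambda^{-j}\gamma_n(u)=o(\gamma_n(u)).
\]

\step2 To prove (iii), fix $m\ge1$ and $\varepsilon\in(0,1)$, and put $k=n-m$. By \eqref{cut2},
\begin{equation}\label{sandwich}
\begin{aligned}
\P\{M_n>u\}&\le\P\{\Pi_kM_m^{(k)}>(1-\varepsilon)u\}+\P\{\Yb_k>\varepsilon u\},\\
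\P\{M_n>u\}&\ge\P\{\Pi_kM_m^{(k)}>(1+\varepsilon)u\}-\P\{\Yb_k>\varepsilon u\}.
\end{aligned}
\end{equation}
Divide by $\gamma_n(u)$ and let $u\to\infty$, noting that $\gamma_k(vu)/\gamma_n(u)\to v^{-\alpha}\lambda^{-m}$ for each $v>0$. By Lemmas \ref{lem:prod}(b) and \ref{lem:sum}, every limit point of $\P\{M_n>u\}/\gamma_n(u)$ lies between
\[
(1+\varepsilon)^{-\alpha}c_m-K\varepsilon^{-\alpha}\lambda^{-m}\qquad\text{and}\qquad(1-\varepsilon)^{-\alpha}c_m+K\varepsilon^{-\alpha}\lambda^{-m}.
\]
Let $m\to\infty$ and then $\varepsilon\to0$. This gives $\P\{M_n>u\}/\gamma_n(u)\to c$, which by \eqref{scale} is \eqref{small}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}

\subsection{Two preliminary estimates}

Fix $y\in\R$, and set
\[
n=\bigl\lfloor\rho\log u+y\,\sigma(\xi)\rho^{3/2}\sqrt{\log u}\bigr\rfloor,\qquad R=\Pi_nM_\infty^{(n)}.
\]
The probability in \eqref{clt} is $\P\{M_n>u\}$. Moreover, $(\log u-n\mu(\xi))/(\sigma(\xi)\sqrt n)\to-y$ as $u\to\infty$. The central limit theorem for $S_n$ under $\P_\xi$ therefore gives
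\begin{equation}\label{twopoint}
\P_\xi\{\Pi_n\le vu\}\to1-\Phi(y)\quad\text{for every fixed }v>0.
\end{equation}

\begin{lem}\label{lem:tail}
Let $Z\ge0$ have a fixed law and be independent of $\Pi_n$. If $g(x)=x^\xi\,\P\{Z>x\}$ has a finite limit $\ell$ as $x\to\infty$, then $u^\xi\,\P\{\Pi_nZ>u\}\to\ell\,(1-\Phi(y))$ as $u\to\infty$.
\end{lem}

\begin{proof}
Conditioning on $\Pi_n$ and using \eqref{tilt} with $\lambda(\xi)=1$, we get
\[
u^\xi\,\P\{\Pi_nZ>u\}=\E\bigl[\Pi_n^\xi\,g(u/\Pi_n)\bigr]=\E_\xi\bigl[g(u/\Pi_n)\bigr].
\]
By \eqref{twopoint}, the $\P_\xi$-law of $u/\Pi_n$ converges weakly on $[0,\infty]$ to the law with mass $\Phi(y)$ at $0$ and mass $1-\Phi(y)$ at $\infty$. The function $g$ is bounded, and has limits $0$ and $\ell$ at these two points. The claim follows.
\end{proof}

\begin{lem}\label{lem:both}
Let $\Delta=\min\{\Yb_n,R\}$. Then $\P\{\Delta>\varepsilon u\}=o(u^{-\xi})$ for every $\varepsilon>0$.
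\end{lem}

\begin{proof}
Fix $r>0$ and split according to whether $M_\infty^{(n)}\le r$. Since $M_\infty^{(n)}$ is independent of $\Yb_n$, and $\Yb_n\le\Yb$,
\[
\P\{\Delta>\varepsilon u\}\le\P\{r\Pi_n>\varepsilon u\}+\P\{\Yb>\varepsilon u\}\,\P\{M>r\}.
\]
The first term is $o(u^{-\xi})$, by Lemma \ref{lem:tail} with the constant $Z=r/\varepsilon$. By Theorem A,
\[
\limsup_{u\to\infty}u^\xi\,\P\{\Delta>\varepsilon u\}\le\overline{\mathcal C}\,\varepsilon^{-\xi}\,\P\{M>r\}.
\]
Now let $r\to\infty$.
\end{proof}

\subsection{The critical estimate}

\begin{proof}[\bf Proof of Theorem \ref{thm:crit}]
\step1 By \eqref{cut}, $M=\max\{M_n,Y_n+R\}$. Put $V=\max\{M_n,R\}$. Then $|M-V|\le|Y_n|\le\Yb_n$. Also, $M$ and $V$ both lie in $[M_n,M_n+R]$. Hence $|M-V|\le\Delta$, and for $\varepsilon\in(0,1)$,
\[
\P\{M>(1+\varepsilon)u\}-\P\{\Delta>\varepsilon u\}\le\P\{V>u\}\le\P\{M>(1-\varepsilon)u\}+\P\{\Delta>\varepsilon u\}.
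\]
Applying Theorem A and Lemma \ref{lem:both}, and letting $\varepsilon\to0$, we obtain $u^\xi\,\P\{V>u\}\to\mathcal C_M$. Next,
\[
\P\{M_n>u\}=\P\{V>u\}-\P\{R>u\}+\P\{M_n>u,\ R>u\}.
\]
The last term is at most $\P\{\Delta>u\}=o(u^{-\xi})$. Lemma \ref{lem:tail} with $Z=M_\infty^{(n)}$ gives $u^\xi\,\P\{R>u\}\to\mathcal C_M(1-\Phi(y))$. Thus $u^\xi\,\P\{M_n>u\}\to\mathcal C_M\Phi(y)$, which is \eqref{clt}.

\step2 Let $y>0$. For large $u$, $L(u)$ exceeds $y\sigma(\xi)\rho^{3/2}/\sqrt{\log u}$. By \eqref{clt} at $\pm y$ and Theorem A, the probability in \eqref{loc} is then at most $(2\mathcal C_M\Phi(-y)+o(1))u^{-\xi}$. Letting $y\to\infty$ proves \eqref{loc}. The limit for $\tau=\rho$ is \eqref{clt} with $y=0$. The limit for $\tau>\rho$ follows from Theorem A and \eqref{loc} with $L(u)=\tau-\rho$.

\step3 If $M$ is bounded, then $\mathcal C_M=0$. For the converse we follow Buraczewski and Damek (2017). Let $\nu=\inf\{k:\Pi_k>u\}$ and $r>0$. If $\nu=k$, $\Yb_k\le ru$ and $M_\infty^{(k)}>r+1$, then $M>u$ by \eqref{cut2}. The last of these three conditions is independent of the first two. Summing over $k$, we get
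\[
\P\{M>u\}\ge\P\{M>r+1\}\,\bigl(\P\{\nu<\infty\}-\P\{\Yb>ru\}\bigr).
\]
By Theorem A, $\mathcal C_M\ge\P\{M>r+1\}\,(\mathcal C_\Pi-\overline{\mathcal C}r^{-\xi})$. If $M$ is unbounded, this is positive for large $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}

We return to the notation of Section 3, where only Lemma \ref{lem:prod}(b) has to be replaced. Let $w$ be the $h$-periodic function with $w(t)=\alpha he^{\alpha t}/(e^{\alpha h}-1)$ on $[0,h)$. It is bounded, continuous off $h\Z$, and has mean value $1$. Equivalently, $w(t)=\alpha h\sum_{j:\,jh>t}e^{-\alpha(jh-t)}$.

\step1 The expectation in \eqref{BR} is now a sum over $na+h\Z$. When $n\to\infty$ with $\log u-n\mu$ bounded, the lattice case of Theorem B and dominated convergence give
\[
\P\{\Pi_n>u\}/\gamma_n(u)=w(\log u-na)+o(1).
\]
Conditioning on $M_m^{(k)}$ as in Lemma \ref{lem:prod}, we obtain, for fixed $m$ and $v>0$ and with $k=n-m$,
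\begin{equation}\label{lat}
\P\{\Pi_kM_m^{(k)}>vu\}/\gamma_n(u)=v^{-\alpha}\,W_m\bigl(\log(vu)-na\bigr)+o(1),
\end{equation}
where $W_m(t)=\lambda^{-m}\,\E[M_m^\alpha\,w(t+ma-\log M_m)]$. Here and below, the integrand is read as $0$ when the power vanishes.

\step2 We show that $W_m$ converges uniformly. As in BCDZ, we reverse time and change measure. Put $U_m=\sum_{j=1}^mB_j/\Pi_j$ and $X_m=M_m^*/\Pi_m$. Then $X_m=(X_{m-1}+B_m/\Pi_m)^+$, so $X_m=\max_{0\le k\le m}(U_m-U_k)$. Since $M_m^*$ has the law of $M_m$ and $S_m-ma\in h\Z$, formula \eqref{tilt} gives
\[
W_m(t)=\E_\alpha\bigl[X_m^\alpha\,w(t-\log X_m)\bigr].
\]
Because $\E_\alpha[|B_j/\Pi_j|^\alpha]=\lambda^{-j}\E[|B|^\alpha]$, the sum $\sum_j|B_j|/\Pi_j$ has a finite $\alpha$th moment under $\P_\alpha$. This sum dominates every $X_m$. Moreover, $\P_\alpha$-a.s., $U_m$ converges to a limit $U$, and $X_m\to X=\sup_{k\ge0}(U-U_k)$.

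The variable $U$ has no atoms, by the following standard argument (cf.\ Grincevi\v cius (1974)). The function $q(x)=\P_\alpha\{U=x\}$ satisfies $q(x)=\E_\alpha[q(Ax-B)]$. If $q\not\equiv0$, then its maximizers form a finite set, which the strictly increasing map $x\mapsto Ax-B$ a.s.\ sends into itself, and hence fixes pointwise. Then $A(-x)+B=-x$ a.s.\ for some $x$, contrary to assumption.

Each $U-U_k$ is $\Pi_k^{-1}$ times an independent copy of $U$, so it has no atoms either. On $\{X>0\}$ the supremum defining $X$ is attained, so $X$ has no atoms in $(0,\infty)$. Dominated convergence now shows that
\[
W_m(t_m)\to W(t):=\E_\alpha\bigl[X^\alpha\,w(t-\log X)\bigr]\quad\text{whenever }t_m\to t.
\]
By periodicity, $W_m\to W$ uniformly and $W$ is continuous. Its mean value is $\E_\alpha[X^\alpha]=\lim_mc_m=c$.

\step3 Let $n=\lfloor\tau\log u\rfloor$, and insert \eqref{lat} and Lemma \ref{lem:sum} into \eqref{sandwich}. Letting $u\to\infty$, then $m\to\infty$, and then $\varepsilon\to0$, we find that
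\[
\P\{M_n>u\}/\gamma_n(u)-W(\log u-na)\to0.
\]
By \eqref{scale}, the required estimate holds with $C_\tau=W/(\alpha\sigma\sqrt{2\pi\tau})$.

\step4 For an example, let $A$ take the values $2,1,\frac12$ with probabilities $\frac14,\frac14,\frac12$, and let $B=A-1+\delta$ with $\delta>0$. All the hypotheses hold, with $\xi=1$, $a=0$, $h=\log2$ and any $\alpha>1$. Here
\[
U-U_k=\Pi_k^{-1}+\delta\sum_{j>k}\Pi_j^{-1}.
\]
As $\delta\downarrow0$, $X$ decreases to $X^0=\max_{k\ge0}\Pi_k^{-1}$, and $\log X^0\in h\Z$. Hence $W(t)\to w(t)\,\E_\alpha[(X^0)^\alpha]$ for $t\notin h\Z$. For small $\delta$, the function $W$ is therefore not constant, and \eqref{small} fails. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bahadur, R.~R. and R.~Ranga Rao (1960). On deviations of the sample mean. \emph{Ann. Math. Statist.} \textbf{31}, 1015--1027.
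\item Breiman, L. (1965). On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.} \textbf{10}, 323--331.
\item Buraczewski, D., J.~F. Collamore, E.~Damek, and J.~Zienkiewicz (2016). Large deviation estimates for exceedance times of perpetuity sequences and their dual processes. \emph{Ann. Probab.} \textbf{44}, 3688--3739. Preprint (2014): arXiv:1411.7693.
\item Buraczewski, D. and E.~Damek (2017). A simple proof of heavy tail estimates for affine type Lipschitz recursions. \emph{Stochastic Process. Appl.} \textbf{127}. arXiv:1604.06943.
\item Buraczewski, D., E.~Damek, and J.~Zienkiewicz (2018). Pointwise estimates for first passage times of perpetuity sequences. \emph{Stochastic Process. Appl.} \textbf{128}. arXiv:1512.03449.
\item Buraczewski, D. and P.~Dyszewski (2022). Precise large deviation estimates for branching process in random environment. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{58}. arXiv:1706.03874.
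\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II (2nd ed.). New York: Wiley.
\item Gnedenko, B.~V. and A.~N. Kolmogorov (1954). \emph{Limit Distributions for Sums of Independent Random Variables}. Cambridge, MA: Addison-Wesley.
\item Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} \textbf{1}, 126--166.
\item Grincevi\v cius, A.~K. (1974). On the continuity of the distribution of a sum of dependent variables connected with independent walks on lines. \emph{Theory Probab. Appl.} \textbf{19}, 163--168.
\item Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} \textbf{131}, 207--248.
\item Mentemeier, S. and H.~Xiao (2023). Limit theorems for first passage times of multivariate perpetuity sequences. arXiv:2307.04985.
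\item Nyrhinen, H. (2001). Finite and infinite time ruin probabilities in a stochastic economic environment. \emph{Stochastic Process. Appl.} \textbf{92}, 265--285.
\item Petrov, V.~V. (1965). On the probabilities of large deviations for sums of independent random variables. \emph{Theory Probab. Appl.} \textbf{10}, 287--298.
\item Stone, C. (1965). A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} \textbf{36}, 546--551.
\item Vervaat, W. (1979). On a stochastic difference equation and a representation of non-negative infinitely divisible random variables. \emph{Adv. Appl. Probab.} \textbf{11}, 750--783.
\end{list}

\end{document}
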